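\documentclass[10pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\SV}{SV}
\DeclareMathOperator{\FH}{FH}

\title{Gaps of simplicial volume\\ via integral bounded classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a simpler proof of L\"oh's characterisation of gaps for
  simplicial volume with fixed fundamental group: there is a gap at
  zero exactly when the bounded part of cohomology is spanned by
  integral classes. To replace ``integral'' by ``rational'', as in the
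  original statement, one uses that the integral homology classes form
  a lattice. The original proof takes this for granted. We show that
  without it the published statement is false in every
  dimension~$\geq 4$, and we prove all remaining implications under
  the original hypotheses.
\end{abstract}

\section{Introduction}

Gromov's simplicial volume~$\|M\|$ measures how efficiently real
singular cycles can represent the fundamental class of a closed
manifold~$M$~\cite{vbc}. In each dimension~$\geq 4$, it takes
arbitrarily small positive values~\cite[Theorem~A]{heuerloeh}. L\"oh
asked whether this can be prevented by prescribing the fundamental
group~\cite[Question~1.2]{loeh}. We use her terminology.

\begin{defi}[spectrum, gap, type~$\FH_d$]
  For a group~$\Gamma$ and~$d \in \N$, let $\SV_\Gamma(d)$ be the set
  of simplicial volumes of oriented closed connected $d$-manifolds
  with fundamental group isomorphic to~$\Gamma$. A set of non-negative
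  reals has a \emph{gap at zero} if it misses some interval~$(0,c)$
  with~$c>0$. Groups of \emph{type~$\FH_d$} are the finitely presented
  groups~$\Gamma$ for which $H_d(\Gamma;\R)$ is finite-dimensional.
\end{defi}

\subsection{Gaps and integrality}

\begin{defi}[integral classes, rational subspaces]
  A real (co)homology class is \emph{integral} or \emph{rational} if
  it comes from $\Z$- or $\Q$-coefficients, respectively. A subspace
  is \emph{rational} if it is spanned by rational classes. We denote by
  \begin{itemize}
  \item $Z_d(\Gamma) \subset H_d(\Gamma;\R)$ the subgroup of integral
    classes,
  \item $N_d(\Gamma;\R) \subset H_d(\Gamma;\R)$ the subspace on which
    the $\ell^1$-semi-norm vanishes,
  \item $B^d(\Gamma;\R) \subset H^d(\Gamma;\R)$ the subspace of
    classes of bounded cocycles.
  \end{itemize}
\end{defi}

\begin{thm}[Section~\ref{sec:main}]\label{thm:main}
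  For~$d \geq 4$ and a group~$\Gamma$ of type~$\FH_d$, consider the
  following conditions:
  \begin{enumerate}
  \item\label{i:mfd} $\SV_\Gamma(d)$ has a gap at zero.
  \item\label{i:cls} $\{\|\alpha\|_1 \mid \alpha \in Z_d(\Gamma)\}$
    has a gap at zero.
  \item\label{i:N} $N_d(\Gamma;\R)$ is rational.
  \item\label{i:B} $B^d(\Gamma;\R)$ is rational.
  \item\label{i:int} $B^d(\Gamma;\R)$ is spanned by integral classes.
  \end{enumerate}
  Then
  \[ (\ref{i:mfd}) \Longleftrightarrow (\ref{i:cls})
     \Longleftrightarrow (\ref{i:int})
     \Longrightarrow (\ref{i:B}) \Longleftrightarrow (\ref{i:N}).
  \]
  If $Z_d(\Gamma)$ is finitely generated, then all five conditions are
  equivalent.
\end{thm}

The main theorem of L\"oh's article~\cite[Theorem~1.7]{loeh} asserts
that (\ref{i:mfd})--(\ref{i:B}) are equivalent for \emph{all} groups of
type~$\FH_d$. We do not prove this assertion, because it is false
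(Theorem~\ref{thm:counter}). Its proof relies on the claim that
$Z_d(\Gamma)$ is a lattice, whence finitely generated, as soon as
$H_d(\Gamma;\R)$ is finite-dimensional~\cite[Remark~3.1]{loeh}. This
overlooks homology groups such as~$\Z[1/2]$. Theorem~\ref{thm:main}
gives the full equivalence whenever the lattice claim holds, for
instance if $H_d(\Gamma;\Z)$ is finitely generated. Without the
lattice claim, it gives every implication between
(\ref{i:mfd})--(\ref{i:B}) that is true in general.

The simplification comes from comparing~(\ref{i:cls})
with~(\ref{i:int}) instead of~(\ref{i:N}). The original proof uses
simultaneous Dirichlet approximation and a limit argument in one
direction, and a theorem on projecting lattices along rational
subspaces in the other. We need none of these. One direction becomes a
count of cosets, and the other one the fact that non-zero integers
have absolute value at least~$1$.

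The count is the familiar one for discrete subgroups of~$\R^k$, and
the integrality estimate is of Milnor--Wood type.
Condition~(\ref{i:int}) appears in a question of Frigerio and
Sisto~\cite[Question~16(1)]{frigeriosisto}. For (\ref{i:mfd})
$\Longleftrightarrow$ (\ref{i:cls}), L\"oh quotes the normed Thom
realisation of Heuer and L\"oh~\cite[Theorem~8.1]{heuerloeh}. Here we
follow the same idea, but derive what is needed directly from the
classical theorems of Gromov and Thom.

\subsection{Examples without a gap}

\begin{thm}[Section~\ref{sec:counter}]\label{thm:counter}
  For every~$d \geq 4$, there is a finitely presented group~$\Gamma$
  such that $H_d(\Gamma;\R)$ is spanned by a single class~$\alpha$,
  where $\|\alpha\|_1 > 0$ and $2^{-n} \cdot \alpha$ is integral for
  all~$n \in \N$.
\end{thm}

Such a group has type~$\FH_d$ and $N_d(\Gamma;\R) = 0$. It therefore
satisfies (\ref{i:N}) and~(\ref{i:B}), while the
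classes~$2^{-n}\cdot\alpha$ violate~(\ref{i:cls}). By
Theorem~\ref{thm:main}, also (\ref{i:mfd}) and~(\ref{i:int}) fail. In
particular, the two questions mentioned above have negative answers in
all degrees~$\geq 4$. We do not address the problem of whether
(\ref{i:N}) holds for all groups of type~$\FH_d$.

\subsection*{Organisation of this article}

Section~\ref{sec:prelim} lists the classical input, and
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.
The examples are constructed in Section~\ref{sec:counter}, which plays
no role in that proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{The $\ell^1$-semi-norm and realisation by manifolds}

The $\ell^1$-norm~$|z|_1$ of a real chain~$z$ is the sum of the
absolute values of its coefficients, and $\|\alpha\|_1$ is the infimum
of~$|z|_1$ over all cycles~$z$ in the class~$\alpha$. By definition,
$\|M\| = \|[M]_\R\|_1$. For a group~$\Gamma$, singular chains
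on~$B\Gamma$ and the homogeneous bar complex lead to the same
semi-norm. The two results that we quote are the following.

\begin{thm}[mapping theorem~{\cite[Section~3.1]{vbc}}]\label{thm:mapping}
  If $M$ is an oriented closed connected manifold and $f \colon M \to
  B\Gamma$ is an isomorphism on~$\pi_1$, then $\|M\| =
  \|f_*[M]_\R\|_1$.
\end{thm}

\begin{thm}[Thom realisation~{\cite[Th\'eor\`eme~III.4]{thom}}]\label{thm:thom}
  For each~$d$, there is an integer~$t_d > 0$ such that for every
  space~$X$ and every~$a \in H_d(X;\Z)$, we have $t_d \cdot a =
  f_*[M]$ for some oriented closed smooth $d$-manifold~$M$ and some
  map~$f \colon M \to X$.
\end{thm}

\subsection{Bounded classes and duality}

By the universal coefficient theorem, $Z_d(\Gamma)$
spans~$H_d(\Gamma;\R)$, the space $H^d(\Gamma;\R)$ is the dual
of~$H_d(\Gamma;\R)$, and a cohomology class is integral (or rational)
if and only if its values on~$Z_d(\Gamma)$ are. On the quotient
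\[ E := H_d(\Gamma;\R) / N_d(\Gamma;\R),
\]
the semi-norm~$\|\cdot\|_1$ induces a norm. Gromov's duality
argument~\cite{vbc} identifies the dual of~$E$:

\begin{lemma}[duality]\label{lem:dual}
  If $H_d(\Gamma;\R)$ is finite-dimensional, then $B^d(\Gamma;\R)$ is
  the annihilator of~$N_d(\Gamma;\R)$; that is, $B^d(\Gamma;\R) = E^*$.
\end{lemma}
\begin{proof}
  The class~$\varphi$ of a cocycle bounded by~$C$ satisfies
  $|\varphi(\alpha)| \leq C \cdot \|\alpha\|_1$ for all~$\alpha$ and
  so lies in~$E^*$. Conversely, every~$\varphi \in E^*$ satisfies such
  an estimate, as $E$ is finite-dimensional. By Hahn--Banach, the
  functional~$z \mapsto \varphi([z])$ on cycles extends to a bounded
  cochain. This cochain vanishes on boundaries and
  represents~$\varphi$.
\end{proof}

\section{Gaps via integrality}\label{sec:main}

Let $d \geq 4$ and let $\Gamma$ be of type~$\FH_d$. The proof of
Theorem~\ref{thm:main} has three parts:
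\begin{itemize}
\item a cobordism gives (\ref{i:mfd}) $\Longleftrightarrow$
  (\ref{i:cls}) (Section~\ref{subsec:mfd});
\item counting gives (\ref{i:cls}) $\Longleftrightarrow$
  (\ref{i:int}) (Section~\ref{subsec:int});
\item linear algebra gives the rest (Section~\ref{subsec:rat}).
\end{itemize}

\subsection{Manifolds and integral classes}\label{subsec:mfd}

\begin{proof}[Proof of Theorem~\ref{thm:main},
    (\ref{i:mfd}) $\Longleftrightarrow$ (\ref{i:cls})]
  Let $\Sigma := \{\|\alpha\|_1 \mid \alpha \in Z_d(\Gamma)\}$. It is
  enough to show that
  \[ t_d \cdot \Sigma \subset \SV_\Gamma(d) \subset \Sigma.
  \]
  The second inclusion is the mapping theorem, applied to classifying
  maps.

  For the first, let $\alpha \in Z_d(\Gamma)$. Thom realisation
  provides~$f \colon M \to B\Gamma$ with~$f_*[M]_\R = t_d \cdot
  \alpha$, and taking connected sums makes $M$ connected. Choose a
  finite presentation~$\langle x_i \mid r_j\rangle$ of~$\Gamma$,
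  finitely many generators~$y_k$ of~$\pi_1(M)$, and words~$w_k$ in
  the~$x_i$ that represent~$f_*(y_k)$. To the upper end of~$M \times
  [0,1]$, attach an oriented $1$-handle for each~$x_i$, and then
  $2$-handles along loops representing the~$r_j$ and the~$y_k
  w_k^{-1}$. (These loops are disjoint and embedded by general
  position, and have trivial normal bundles by orientability.)

  We obtain an oriented cobordism~$W$ from~$M$ to a manifold~$M'$
  such that $\pi_1(W) \cong \Gamma$ and $\pi_1(M) \to \pi_1(W)$
  corresponds to~$f_*$. Hence, $f$ extends to a classifying map~$F
  \colon W \to B\Gamma$. Seen from~$M'$, the handles have indices $d$
  and~$d-1 \geq 3$, so $M'$ is connected and $\pi_1(M') \to \pi_1(W)$
  is an isomorphism. As $M$ and~$M'$ are homologous in~$W$, the
  mapping theorem yields $\|M'\| = \|F_*[M']_\R\|_1 = t_d \cdot
  \|\alpha\|_1$.
\end{proof}

\subsection{Integrality of the bounded subspace}\label{subsec:int}

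Let $L$ be the image of~$Z_d(\Gamma)$ in~$E$; this subgroup spans~$E$.
Condition~(\ref{i:cls}) says that the norm is bounded away from zero
on~$L \setminus \{0\}$. By Lemma~\ref{lem:dual},
condition~(\ref{i:int}) says that $E^*$ has a basis of functionals
with integer values on~$L$.

\begin{proof}[Proof of Theorem~\ref{thm:main},
    (\ref{i:int}) $\Longrightarrow$ (\ref{i:cls})]
  Let $C > 0$ bound the operator norms of the members of such a basis.
  On each~$x \in L \setminus \{0\}$, one of them takes a non-zero
  integer value. Thus, $\|x\|_1 \geq 1/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main},
    (\ref{i:cls}) $\Longrightarrow$ (\ref{i:int})]
  Choose a basis~$e_1, \dots, e_k \in L$ of~$E$ and let $L_0$ be its
  $\Z$-span. Every coset of~$L_0$ in~$L$ meets the compact
  set~$\sum_j [0,1] \cdot e_j$. This set contains only finitely many
  points of~$L$, because the gap keeps them a definite distance apart.
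  So $m := [L : L_0]$ is finite and $m \cdot L \subset L_0$.
  Therefore, the basis~$m \cdot e_1^*, \dots, m \cdot e_k^*$ of~$E^*$
  has integer values on~$L$.
\end{proof}

\subsection{Rationality}\label{subsec:rat}

\begin{proof}[Proof of Theorem~\ref{thm:main}, remaining implications]
  The annihilator of a rational subspace is the solution space of a
  linear system with rational coefficients and thus is rational. Since
  $N_d(\Gamma;\R)$ and $B^d(\Gamma;\R)$ are each other's annihilators
  (Lemma~\ref{lem:dual}), we obtain (\ref{i:N}) $\Longleftrightarrow$
  (\ref{i:B}). Integral classes are rational, so (\ref{i:int})
  $\Longrightarrow$ (\ref{i:B}). If $Z_d(\Gamma)$ is finitely
  generated, then clearing denominators on generators shows that each
  rational cohomology class has a non-zero integral multiple, so
  (\ref{i:B}) $\Longrightarrow$ (\ref{i:int}).
\end{proof}

\section{Divisible classes}\label{sec:counter}

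We now prove Theorem~\ref{thm:counter}, by constructing a finitely
generated example in degree~$2$ and then raising the degree. In this
section, homology has real coefficients, and $k$-cochains on a
group~$G$ are left-invariant functions on~$G^{k+1}$.

\begin{defi}[property~$D_k$]
  A finitely generated, recursively presented group~$G$ has
  \emph{property~$D_k$} if $H_k(G)$ is spanned by a class~$\alpha$
  with~$\|\alpha\|_1 > 0$ such that all~$2^{-n} \cdot \alpha$ with~$n
  \in \N$ are integral.
\end{defi}

\begin{example}[hyperbolic homology spheres]\label{exa:spheres}
  Let $S_2 := \langle a,b \mid a^2, b^3, (ab)^7 \rangle$, a perfect
  cocompact Fuchsian group, and let $S_3$ be the fundamental group of
  the hyperbolic Seifert--Weber manifold. For~$m \in \{2,3\}$, the
  group~$S_m$ is finitely presented and has the real homology of the
  $m$-sphere. Let $\sigma_m$ be an integral class that
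  spans~$H_m(S_m)$. The signed volume of geodesic simplices with
  vertices in an orbit defines a bounded $m$-cocycle~$\psi_m$ on~$S_m$
  with~$\langle \psi_m, \sigma_m\rangle \neq 0$. It vanishes whenever
  two of its arguments coincide.
\end{example}

The next construction combines two standard devices: producing small
supports by commutators, as for topological full groups~\cite{matui},
and averaging a cocycle over an invariant measure.

\begin{lemma}[degree~$2$]\label{lem:seed}
  There is a group with property~$D_2$.
\end{lemma}
\begin{proof}
  The lamplighter group~$Q := (\bigoplus_\Z \Z/2) \rtimes \Z$ acts
  on~$X := \{0,1\}^\Z$ by flipping coordinates and shifting. This
  action preserves the uniform product probability measure~$\mu$. Let
  $A$ be the group of locally constant maps~$X \to S_2$ and let
  \[ G := A \rtimes Q.
  \]
  For a clopen set~$U \subset X$, let $i_U \colon S_2 \to A$ send~$s$
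  to the map with value~$s$ on~$U$ and value~$1$ elsewhere. Let
  $\mathcal U_n$ be the partition of~$X$ into $2^{2n+1}$~cylinders
  according to the coordinates~$-n, \dots, n$. Then $A$ is the
  increasing union of the finite products~$A_n := \prod_{U \in
  \mathcal U_n} i_U(S_2)$.

  \emph{Generators and relations.} For~$q \in Q$ and~$s,s' \in S_2$,
  we have
  \[ q \, i_U(s) \, q^{-1} = i_{qU}(s)
     \quad\text{and}\quad
     \bigl[ i_U(s), i_{U'}(s') \bigr] = i_{U \cap U'}([s,s']).
  \]
  Since $S_2$ is perfect, the subgroup generated by~$Q$
  and~$i_{\{x_0 = 0\}}(S_2)$ contains all~$A_n$. Thus, $G$ is finitely
  generated. A word in the generators can be multiplied out to an
  element of~$Q$ and a finite table with entries in~$S_2$. As $Q$
  and~$S_2$ have solvable word problem, so does~$G$; in particular,
  $G$ is recursively presented.

  \emph{Homology.} By the K\"unneth theorem, $H_1(A_n) = 0$ and the
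  classes~$(i_U)_*\sigma_2$ with~$U \in \mathcal U_n$ form a basis
  of~$H_2(A_n)$; their sum is the diagonal class~$(i_X)_*\sigma_2$.
  Hence, $H_1(A) = 0$. Also $H_2(Q) = 0$, because $Q$ is an extension
  of~$\Z$ by a locally finite group. So $H_2(A) \to H_2(G)$ is
  surjective, by the Hochschild--Serre spectral sequence.

  The flips permute~$\mathcal U_n$ transitively, and conjugation acts
  trivially on~$H_2(G)$. Therefore, the above basis elements all have
  the same image~$\alpha_n \in H_2(G)$, which is integral. The
  image~$\alpha \in H_2(G)$ of~$(i_X)_*\sigma_2$ then satisfies
  \[ \alpha = 2^{2n+1} \cdot \alpha_n \quad\text{for all~$n \in \N$}.
  \]
  Thus, $\alpha$ spans~$H_2(G)$ and all~$2^{-n}\cdot\alpha$ are
  integral.

  \emph{Semi-norm.} The formula
  \[ \varphi\bigl((f_0,q_0),(f_1,q_1),(f_2,q_2)\bigr)
     := \int_X \psi_2\bigl(f_0(x), f_1(x), f_2(x)\bigr) \, d\mu(x)
  \]
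  defines a bounded cocycle on~$G$; it is left-invariant because
  $\psi_2$ is $S_2$-invariant and $\mu$ is $Q$-invariant. Its
  pull-back along~$i_X$ is~$\psi_2$. Hence, $\langle \varphi,
  \alpha\rangle \neq 0$ and so~$\|\alpha\|_1 > 0$.
\end{proof}

Recall that every finitely generated, recursively presented group
embeds into a finitely presented group~\cite{higman}, and that every
finitely presented group embeds into a finitely presented acyclic
group~\cite{bdm,bridson}. Shifting homology by amalgamation with
acyclic groups is a technique of Baumslag, Dyer, Heller, and
Miller~\cite{bdh,bdm}. To control the semi-norm, we adapt the
barycentre construction of Bucher, Burger, Frigerio, Iozzi,
Pagliantini, and Pozzetti~\cite{bbfipp}. Their edge groups are
amenable; in our case, a retraction takes the place of amenability.

\begin{lemma}[raising the degree]\label{lem:shift}
  Let $k \geq 2$ and $m \in \{2,3\}$. If some group has
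  property~$D_k$, then some finitely presented group has
  property~$D_{k+m}$.
\end{lemma}
\begin{proof}
  Let $G$ have property~$D_k$, with class~$\alpha$, and let $d := k+m$
  and $S := S_m$. Embed~$G$ into a finitely presented acyclic
  group~$P$ and set
  \[ \Lambda := G \times S
     \quad\text{and}\quad
     \Gamma := P *_G \Lambda.
  \]
  This group is finitely presented: it arises from~$P * S$ by making
  finitely many generators of~$G$ commute with finitely many
  generators of~$S$.

  \emph{Homology.} As $G$ is a retract of~$\Lambda$ and $P$ is
  acyclic, the Mayer--Vietoris sequence gives $H_d(\Gamma) \cong
  H_d(\Lambda)/H_d(G)$. By the K\"unneth theorem, $H_d(\Gamma)$ is
  thus spanned by the image~$\beta$ of~$\alpha \times \sigma_m$. All
  classes~$2^{-n}\cdot\beta$ are integral, because cross-products of
  integral classes are integral.

  \emph{Semi-norm.} Lemma~\ref{lem:dual} provides a bounded
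  cocycle~$\varphi$ on~$G$ with~$\langle \varphi, \alpha\rangle \neq
  0$. The cross-product
  \[ \omega\bigl((g_0,s_0), \dots, (g_d,s_d)\bigr)
     := \varphi(g_0, \dots, g_k) \cdot \psi_m(s_k, \dots, s_d)
  \]
  is a bounded cocycle on~$\Lambda$ with~$\langle \omega, \alpha
  \times \sigma_m\rangle \neq 0$. To prove~$\|\beta\|_1 > 0$, it
  suffices to extend~$\omega$ to a bounded cocycle on~$\Gamma$.

  We first construct a map~$p \colon \Gamma \to \Lambda$. Let $r
  \colon \Gamma \to P$ be the retraction that kills~$S$. Choosing
  coset representatives, we obtain a map~$\varrho \colon P \to G$ that
  is equivariant for left multiplication by~$G$ and
  satisfies~$\varrho(1) = 1$. The Bass--Serre tree~$T$ of~$\Gamma$ has
  vertex set~$\Gamma/\Lambda \sqcup \Gamma/P$ and edge set~$\Gamma/G$.
  The edges at the vertex~$v := \Lambda$ are the pairwise distinct
  cosets~$sG$ with~$s \in S$. For~$\gamma \in \Gamma$, define
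  $\tau(\gamma) \in S$ by requiring that the geodesic from~$v$ to the
  midpoint of~$\gamma G$ starts along~$\tau(\gamma) G$. An
  element~$(g,s) \in \Lambda$ fixes~$v$ and maps $s'G$ to~$ss'G$.
  Hence,
  \[ p := (\varrho \circ r, \tau) \colon \Gamma \longrightarrow G \times S = \Lambda
  \]
  is left $\Lambda$-equivariant and restricts to the identity
  on~$\Lambda$. Now set
  \[ \widetilde\omega(\gamma_0, \dots, \gamma_d)
     := \sum_{\eta\Lambda \in \Gamma/\Lambda}
        \omega\bigl(p(\eta^{-1}\gamma_0), \dots, p(\eta^{-1}\gamma_d)\bigr).
  \]
  By equivariance, each summand depends only on the
  coset~$\eta\Lambda$.

  If a summand is non-zero, then the elements~$\tau(\eta^{-1}\gamma_j)$
  with~$j \in \{d-2,d-1,d\}$ are pairwise distinct, because~$m \geq 2$
  (Example~\ref{exa:spheres}). This means that the midpoints of the
  corresponding edges~$\gamma_j G$ lie in three different components
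  of~$T \setminus \{\eta v\}$. At most one vertex of a tree separates
  three given points in this way. So at most one summand is non-zero,
  and $\widetilde\omega$ is well-defined and bounded. It is
  $\Gamma$-invariant, since left multiplication permutes the summands,
  and it satisfies the cocycle identity, since each summand does.

  Finally, if all~$\gamma_j$ lie in~$\Lambda$, then all
  edges~$\gamma_j G$ contain~$v$, so no other vertex separates their
  midpoints. Only the summand with~$\eta\Lambda = \Lambda$ remains,
  and it equals~$\omega(\gamma_0,\dots,\gamma_d)$. Thus,
  $\widetilde\omega$ extends~$\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
  As $d \geq 4$, the number~$d-2$ is a non-empty sum of terms
  in~$\{2,3\}$. We start with the group from Lemma~\ref{lem:seed} and
  apply Lemma~\ref{lem:shift} once for each term. The result is a
  finitely presented group with property~$D_d$.
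\end{proof}

\end{document}
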